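\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\dot{\mathbb{R}}^3}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Super-Brownian Motion with a Point Source in $\R^3$:
Finite Variance Branching and Critical Behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study super-Brownian motion in $\R^3$ with creation of mass at a single point. Fleischmann and Mueller constructed this process for $(1+\beta)$-stable branching with $\beta<1$ and left open the finite variance case $\beta=1$. We show that for $\beta=1$ their log-Laplace equation has no non-negative solution, and that a source of radius $\eps$ becomes invisible as $\eps\downarrow0$. If the branching rate is of order $1/\ln(1/\eps)$, however, the limit is a new process with finite variance that branches only at the source. For every $\beta<1$ the approximations converge to the process of Fleischmann and Mueller.

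We also describe the large time behavior near the critical strength of the source. The probability of survival up to time $T$ is of order $T^{1/2-1/\beta}$ for a point source and $\beta<1$, and of order $(T\ln T)^{-1/2}$ for a smooth source and $\beta=1$. In both cases we find the conditional limit law.

The proofs use the explicit resolvent of the Laplacian with a zero-range potential, its self-similarity, and a nonlinear version of the resolvent convergence of short-range potentials.
\end{abstract}

\section{Introduction}

Branching processes in which mass is produced in a small region of space are a basic model of growth in an inhomogeneous medium. We refer to \cite{EF}, \cite{FM}, \cite{FMV}, \cite{GK}, \cite{TV} for some of the work on the subject and to \cite{Li} for the general theory. The first moments of such processes solve the same equations as the partition functions of homopolymers, and so undergo the same phase transition. The processes themselves are governed by nonlinear equations, and less is known about them.

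Let us describe the model. Given a bounded function $\mathcal V$ (the rate of mass creation), a branching rate $\eta\ge0$ and an index $\beta\in(0,1]$, super-Brownian motion is the Markov process $X_t$ with values in finite measures on $\R^3$ such that
\begin{equation}\label{lap}
\mathrm E_\mu e^{-\la X_t,\varphi\ra}=e^{-\la\mu,u(t,\cdot;\varphi)\ra}
\end{equation}
for bounded $\varphi\ge0$. Here $u=u(t,x;\varphi)$ solves the log-Laplace equation
\begin{equation}\label{pde}
\frac{\partial u}{\partial t}=\frac12\Delta u+\mathcal Vu-\eta u^{1+\beta},\qquad u(0,\cdot)=\varphi.
\end{equation}
The value $\beta=1$ corresponds to branching with finite variance. It is the case that arises from binary branching of particles.

In one dimension $\mathcal V$ may be a delta-function \cite{EF}. In three dimensions a source located at one point is described by the self-adjoint extensions $\mathcal L_\gamma$, $\gamma\in\R$, of the operator $\Delta/2$ on $C_0^\infty(\R^3\setminus\{0\})$. These are resolvent limits of operators $\Delta/2+V_\eps$, where $V_\eps$ is a suitably tuned potential of range $\eps$ (see \cite{A}). Fleischmann and Mueller \cite{FM} replaced $\Delta/2+\mathcal V$ in (\ref{pde}) by $\mathcal L_\gamma$ and constructed the corresponding process for $\beta<1$. Three questions remained.

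The first is whether the process exists for $\beta=1$. According to \cite{FMV}, this case was excluded for technical reasons. The second is whether the process is the limit of those with $\mathcal V=V_\eps$. Herrenbr\"uck \cite{H} proved such an approximation for $\beta<1/3$ and, in our notation, $\gamma\le0$. The third concerns the large scale behavior. The mean was studied in \cite{FMV} and \cite{GK}. The authors of \cite{FMV} asked for a description of the process itself, and suggested that it might become extinct in law although its rescaled mean converges. In this paper we answer these questions. Namely, we show that:

(a) For all $\beta<1$ and $\gamma\in\R$, the finite-dimensional distributions of the processes with $\mathcal V=V_\eps$ converge to those of the process of \cite{FM}.

(b) For $\beta=1$ and $\eta>0$, the log-Laplace equation of \cite{FM} has no non-negative solution. The processes with $\mathcal V=V_\eps$ converge to super-Brownian motion with no source at all, although their means converge to the flow generated by $\mathcal L_\gamma$.

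(c) If $\beta=1$ and $\eta=\eta_\eps$ satisfies $\eta_\eps\ln(1/\eps)\to\theta\in(0,\infty)$, there is a non-degenerate limit whose mean is given by $\mathcal L_\gamma$ and whose variance is finite. Its log-Laplace equation is the linear heat equation in $\R^3\setminus\{0\}$ with the nonlinear boundary condition
\[
v(t,x)=\frac{q(t)}{|x|}-\gamma q(t)+2\theta q^2(t)+o(1),\qquad x\to0.
\]

(d) For $\beta<1$ and $\gamma=\varkappa/\sqrt T$, the process of \cite{FM} survives up to time $T$ with probability of order $T^{1/2-1/\beta}$. For $\beta=1$ and a fixed critical potential, the survival probability is asymptotic to an explicit multiple of $(T\ln T)^{-1/2}$, and the critical window has width $\sqrt{\ln T/T}$ instead of $1/\sqrt T$. In both cases the rescaled process, conditioned on survival, converges at the critical point.

The reason for the special role of $\beta=1$ is simple. Both the solution and the heat kernel of $\mathcal L_\gamma$ behave as $1/|x|$ near the origin. The nonlinear term therefore produces the integral of $|x|^{-2-\beta}$, which diverges logarithmically when $\beta=1$.

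We follow the plan used for homopolymers by Cranston, Koralov, Molchanov and Vainberg \cite{CKMV}. They deduce the convergence of random objects from the resolvent convergence to $\mathcal L_\gamma$, and then study the neighborhood of the critical point by means of the explicit resolvent and self-similarity. Since (\ref{pde}) is nonlinear, we replace resolvent convergence by the convergence of convex functionals in the sense of Mosco. To prove it we factor out the zero energy resonance, as in the theory of distorted Brownian motion \cite{AHS}.

Several related results should be mentioned. The threshold $\beta=1$ also limits the admissible powers in the nonlinear Schr\"odinger equation with a point defect \cite{ABCT}. Nonlinear boundary conditions of the type in (c) were studied for the Schr\"odinger equation in \cite{ADFT}, and were derived from non-local nonlinearities in \cite{CFNT}. The process in (c) is a three-dimensional relative of the super-Brownian motion with a single point catalyst on the line \cite{DF}. Critical random walks that branch only at the source, for which the survival asymptotics are different, are treated in \cite{TV}. A Feynman--Kac formula for the linear flow was recently given in \cite{N}.

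The plan of the paper is as follows. Section~\ref{model} introduces the operators and the approximating processes and states the convergence theorem. Section~\ref{finite} deals with finite variance branching at a point source, and Section~\ref{large} with the large time behavior. The convergence theorem is proved in Section~\ref{proofs}.

\section{Processes Corresponding to a Point Source}\label{model}

Let $\Rd=\R^3\setminus\{0\}$, $B_r=\{|x|<r\}$ and $m(x)=1+1/|x|$. Let $C_c^+$ be the set of non-negative continuous functions with compact support in $\Rd$. Let $\mathcal M$ be the set of measures $\mu$ on $\Rd$ with $\la\mu,m\ra<\infty$, with the vague topology. We write $P_t=e^{t\Delta/2}$ and
\[
G_\lambda(x)=\frac{e^{-\sqrt{2\lambda}|x|}}{2\pi|x|},\qquad GF=G_0*F.
\]
The solution of (\ref{pde}) with $\mathcal V=0$ and $\beta=1$ is denoted by $U(t,x;\varphi)$. It satisfies $e^{-\eta t\sup\varphi}P_t\varphi\le U\le1/(\eta t)$. Constants $c,C>0$ may change from line to line and never depend on $\eps$.

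We need the following facts (see \cite{A}, \cite{ABD}, \cite{CKMV}). For $a=\sqrt{2\lambda}>|\gamma|$, the operator $(\lambda-\mathcal L_\gamma)^{-1}$ has the kernel
\begin{equation}\label{res}
R_\lambda(x,y)=G_\lambda(x-y)+\frac1{a-\gamma}\,\frac{e^{-a(|x|+|y|)}}{2\pi|x||y|}.
\end{equation}
Let $g_t(r)=(2\pi t)^{-1/2}e^{-r^2/2t}$. Inverting the Laplace transform, we see that the kernel of $S_t=e^{t\mathcal L_\gamma}$ is the kernel of $P_t$ plus
\[
\frac{K(t,|x|+|y|)}{2\pi|x||y|},\qquad\text{where}\quad
K(t,r)=g_t(r)+\gamma\int_0^\infty e^{\gamma s}g_t(r+s)\,ds.
\]
On bounded time intervals $0<K(t,r)\le Cg_t(r)$, and therefore
\begin{equation}\label{kb}
S_tm\le Cm,\qquad S_t(m^{1+\beta})\le Ct^{-(1+\beta)/2}m.
\end{equation}
Moreover, if $|F|\le Cm^{1+\beta}$, then
\begin{equation}\label{klim}
\lim_{x\to0}|x|S_tF(x)=\int k(t,y)F(y)\,dy,\qquad k(t,y)=\frac{K(t,|y|)}{2\pi|y|}.
\end{equation}

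Up to a linear change of time, the process of \cite{FM} is defined by (\ref{lap}) with $u$ replaced by the non-negative solution of
\begin{equation}\label{fm}
v(t)+\eta\int_0^tS_{t-s}\big(v^{1+\beta}(s)\big)\,ds=S_t\varphi,\qquad t>0,\ \ x\in\Rd.
\end{equation}
If $\varphi\in C_c^+$, then any such solution satisfies $v\le Cm$ on bounded time intervals. For $\beta<1$ it is unique by (\ref{kb}) and the Gronwall inequality.

Let us now introduce the short-range sources. Let $V\ge0$ be bounded and supported in $B_R$, $R\ge1$. We assume that $V$ is critical, i.e., there is a continuous function $\psi>0$ such that
\[
\psi=G(V\psi),\qquad\int V\psi\,dx=2\pi.
\]
Thus $(\Delta/2+V)\psi=0$, the function $\psi$ is comparable to $1/(1+|x|)$, and $\psi(x)=1/|x|+O(|x|^{-2})$ at infinity. Fix $w$ with $|w|\le CV$ and $\int w\psi^2dx=2\pi$, and put
\begin{equation}\label{pot}
V_\eps(x)=\frac1{\eps^2}V\Big(\frac x\eps\Big)+\frac\gamma\eps w\Big(\frac x\eps\Big),\qquad
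L_\eps=\frac12\Delta+V_\eps,\qquad\psi_\eps(x)=\frac1\eps\psi\Big(\frac x\eps\Big).
\end{equation}
The standard example is $w=1_{B_1}$, $V=\pi^2w/8$. Let $X^\eps$ and $u_\eps$ be given by (\ref{lap}) and (\ref{pde}) with $\mathcal V=V_\eps$ and $\eta=\eta_\eps$.

We shall use the comparison principle for (\ref{pde}). All our barriers are of class $W^{2,p}_{loc}$ in $x$ for every $p<\infty$, and the differential inequalities hold almost everywhere. The barriers are built from the following two functions.

\begin{lemma}\label{corr}
There are functions $\Theta$ and $\Phi\ge0$ such that
\[
(\Delta/2+V)\Theta=w\psi,\qquad(\Delta/2+V)\Phi=\psi^2,
\]
the functions $\Theta$ and $\Phi-\ln(1+|x|^2)$ are bounded, and $\Theta(x)\to1$ as $|x|\to\infty$.
\end{lemma}
\proof The operator $F\mapsto G(VF)$ is compact in the space of continuous functions vanishing at infinity, and it preserves the functional $I(F)=\int V\psi F\,dx$. Suppose that $F=G(VF)$ and $I(F)=0$. Then $|F|\le G(V|F|)$, and both sides have the same value of $I$. Hence $F$ does not change sign on $\{V>0\}$, and so $F=0$. Thus the fixed points are the multiples of $\psi$. By the Fredholm alternative, $F-G(VF)=F'$ is solvable if and only if $I(F')=0$.

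Suppose that $g$ and $F_0$ are such that $g_0=(\Delta/2+V)F_0-g=O((1+|x|)^{-3})$. Put $b=-\frac1{2\pi}\int\psi g_0\,dx$. Then $F'=G(g_0+bV)$ vanishes at infinity and $I(F')=\int\psi(g_0+bV)\,dx=0$. The corresponding $F$ satisfies $(\Delta/2+V)(F_0+b+F)=g$. Taking $g=w\psi$ and $F_0=0$ gives $b=1$ and yields $\Theta$. Taking $g=\psi^2$ and $F_0=\ln(1+|x|^2)$, for which $\Delta F_0/2=|x|^{-2}+O(|x|^{-4})$, yields $\Phi$. We make $\Phi$ non-negative by adding a multiple of $\psi$. \qed
\medskip

Below, $\Theta_\eps(x)=\Theta(x/\eps)$.

\begin{lemma}\label{hlem}
Fix $\gamma$. For small $\eps$ there are functions $h_\eps$ such that
\[
c(1+\psi_\eps)\le h_\eps\le C(1+\psi_\eps),\qquad L_\eps h_\eps\le Ch_\eps.
\]
Consequently, $\mathrm E_\mu\la X^\eps_t,h_\eps\ra\le e^{Ct}\la\mu,h_\eps\ra$, and $u_\eps(t)\le Me^{Ct}h_\eps$ if $\varphi\le Mh_\eps$. If $\eta_\eps=\eta>0$, then for all bounded $\varphi\ge0$
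\begin{equation}\label{univ}
u_\eps(t)\le Ct^{-1/\beta}h_\eps,\qquad0<t\le1,
\end{equation}
with $C$ independent of $\varphi$.
\end{lemma}
\proof Choose $\rho$ so that $|\gamma|\sup|\Theta|\le\psi_\eps/2$ in $B_\rho$ for all small $\eps$. Let $\chi\in C_0^\infty(B_\rho)$, $0\le\chi\le1$, be equal to one in $B_{\rho/2}$, and put
\[
h_\eps=\psi_\eps-\gamma\chi\Theta_\eps+1-\chi.
\]
The two-sided bound is clear. In $B_{\rho/2}$ we have $L_\eps h_\eps=-\gamma^2\eps^{-1}(w\Theta)(x/\eps)=O(\psi_\eps)$. Outside $B_{R\eps}$ the functions $\psi_\eps$ and $\Theta_\eps$ are harmonic and $\Theta_\eps$ is bounded, so $L_\eps h_\eps=O(1)$ outside $B_{\rho/2}$. Hence $Me^{Ct}h_\eps$ is a supersolution, both of (\ref{pde}) and of its linear part. Since $h_\eps\ge c$, the function $Mt^{-1/\beta}h_\eps$ is a supersolution of (\ref{pde}) for $t\le1$ if $M$ is large. \qed
\medskip

We can now state the convergence theorem. Its proof is given in Section~\ref{proofs}.

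\begin{theorem}\label{main}
Let $\gamma\in\R$ and $X_0^\eps=\mu\in\mathcal M$. In each of the cases below, the finite-dimensional distributions of $X^\eps$, restricted to $\Rd$, converge as $\eps\downarrow0$ to those of an $\mathcal M$-valued Markov process $X$ with
\[
\mathrm E_\mu e^{-\la X_t,\varphi\ra}=e^{-\la\mu,v(t,\cdot;\varphi)\ra},\qquad\varphi\in C_c^+.
\]

(i) If $\beta<1$ and $\eta_\eps=\eta>0$, then $v$ is the solution of (\ref{fm}).

(ii) If $\beta=1$ and $\eta_\eps\ln(1/\eps)\to\theta\in[0,\infty)$, then
\begin{equation}\label{cat}
v(t,x)=S_t\varphi(x)-4\pi\theta\int_0^tk(t-s,x)q^2(s)\,ds,
\end{equation}
where $q(t)=\lim_{x\to0}|x|v(t,x)$ is non-negative and bounded on bounded intervals.

(iii) If $\beta=1$, $\eta_\eps\ln(1/\eps)\to\infty$ and $\eta_\eps\to\eta\in[0,\infty)$, then $v=U$.

\noindent In all cases $u_\eps\to v$ locally uniformly in $(0,\infty)\times\Rd$.
\end{theorem}

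\section{Branching with Finite Variance}\label{finite}

In this section $\beta=1$. By Theorem~\ref{main}(iii), the approximations with a fixed branching rate lose the source. Let us show that no other construction can produce a process governed by (\ref{fm}).

\begin{theorem}\label{nogo}
Let $\beta=1$, $\eta>0$, $\gamma\in\R$, and let $\varphi\in C_c^+$ be not identically zero. Then equation (\ref{fm}) has no non-negative measurable solution on $(0,\infty)\times\Rd$.
\end{theorem}
\proof Suppose that $v$ is a solution. For $a=\sqrt{2\lambda}>|\gamma|$, put
\[
\widehat v(x)=\int_0^\infty e^{-\lambda t}v(t,x)\,dt,\qquad F(x)=\eta\int_0^\infty e^{-\lambda t}v^2(t,x)\,dt.
\]
By the Cauchy--Schwarz inequality, $F\ge\eta\lambda\widehat v^{\,2}$. Taking the Laplace transform in (\ref{fm}), we get $\widehat v+R_\lambda F=R_\lambda\varphi<\infty$. Both terms in (\ref{res}) are positive, and so
\begin{equation}\label{fin}
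\int G_\lambda(y)F(y)\,dy<\infty.
\end{equation}
Let $J=\int G_\lambda(\varphi-F)\,dy$. By (\ref{res}),
\begin{equation}\label{split}
\widehat v(x)=G_\lambda*(\varphi-F)(x)+\frac J{a-\gamma}\,\frac{e^{-a|x|}}{|x|}.
\end{equation}
The average of $G_\lambda(x-y)$ over the sphere $|x|=r$ equals $\frac{\sinh ar_1}{ar_1}\frac{e^{-ar_2}}{2\pi r_2}$, where $r_1=\min(r,|y|)$ and $r_2=\max(r,|y|)$. For $r\le1$ this does not exceed $CG_\lambda(y)$. By (\ref{fin}), the average of $\widehat v$ over this sphere is therefore $J/((a-\gamma)r)+O(1)$. If $J\ne0$, then the average of $F$ is at least $cr^{-2}$ for small $r$, which contradicts (\ref{fin}).

Thus $J=0$ for all large $\lambda$. By (\ref{split}) and the uniqueness theorem for the Laplace transform,
\[
v(t,x)+\eta\int_0^tP_{t-s}\big(v^2(s)\big)(x)\,ds=P_t\varphi(x)
\]
for almost all $(t,x)$. Hence $v\le\sup\varphi$ almost everywhere, and $v=U$ almost everywhere by the Gronwall inequality. But then $J=\int_0^\infty e^{-\lambda t}U(t,0)\,dt>0$, a contradiction. \qed
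\medskip

Next, let us describe the process that takes the place of the missing one. Put $q_0(t)=\int k(t,y)\varphi(y)\,dy$.

\begin{theorem}\label{var}
In case (ii) of Theorem~\ref{main}, $q$ is the unique locally bounded solution of
\begin{equation}\label{volt}
q(t)=q_0(t)-2\theta\int_0^tK(t-s,0)q^2(s)\,ds.
\end{equation}
In particular, the law of $X$ depends only on $\mu$, $\gamma$ and $\theta$. For $\varphi\in C_c^+$,
\[
\mathrm E_\mu\la X_t,\varphi\ra=\la\mu,S_t\varphi\ra,\qquad
\mathrm{Var}_\mu\la X_t,\varphi\ra=8\pi\theta\int_0^t\la\mu,k(t-s,\cdot)\ra q_0^2(s)\,ds.
\]
The variance is finite. It is positive if $t$, $\theta$, $\mu$ and $\varphi$ are non-zero.
\end{theorem}
\proof Multiply (\ref{cat}) by $|x|$ and let $x\to0$. By (\ref{klim}) and the bound $K(t,r)\le Ct^{-1/2}$, this gives (\ref{volt}). Uniqueness follows from the Gronwall inequality. Now replace $\varphi$ by $\lambda\varphi$. Since $0\le q\le\lambda q_0$, equation (\ref{volt}) shows that $q=\lambda q_0+O(\lambda^2)$ uniformly on $[0,t]$. Substitution into (\ref{cat}) gives
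\[
-\ln\mathrm E_\mu e^{-\lambda\la X_t,\varphi\ra}=\lambda\la\mu,S_t\varphi\ra-4\pi\theta\lambda^2\int_0^t\la\mu,k(t-s,\cdot)\ra q_0^2(s)\,ds+O(\lambda^3).
\]
The first two moments are read off from this expansion. The last two statements hold because $0<k(t,x)\le Ct^{-1/2}/|x|$. \qed
\medskip

\noindent{\bf Remark.} The function (\ref{cat}) solves the linear heat equation in $\Rd$, so all the branching takes place at the origin. Since $\partial_rK(t,r)=-\gamma K(t,r)+g_t'(r)$, formula (\ref{cat}) is the integral form of the boundary condition in statement (c) of the Introduction.

\section{Large Time Behavior Near the Critical Point}\label{large}

We first consider the process of \cite{FM}. Here the self-similarity reduces the problem to the behavior of $v$ near the origin at time one.

\begin{theorem}\label{stab}
Let $\beta<1$, $\eta>0$, $\varkappa\in\R$, and let $X$ be the process in Theorem~\ref{main}(i) with $\gamma=\varkappa/\sqrt T$. There is a constant $\overline Q\in(0,\infty)$, depending only on $\beta$, $\eta$ and $\varkappa$, such that for every non-zero $\mu\in\mathcal M$
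\[
\mathrm P_\mu(X_T\ne0)\sim\overline Q\,\la\mu,|x|^{-1}\ra\,T^{1/2-1/\beta},\qquad T\to\infty.
\]
Conditioned on $X_T\ne0$, the measure $T^{-1/\beta}X_T(\sqrt T\,\cdot)$ converges in law to an almost surely non-zero random measure whose law does not depend on $\mu$.
\end{theorem}
\proof Write $v_\gamma$ for the solution of (\ref{fm}). The scaling of the kernel of $S_t$ and uniqueness give (see also \cite{FMV})
\begin{equation}\label{scal}
v_{\varkappa/\sqrt T}\big(T,x;T^{-1/\beta}\varphi(\cdot/\sqrt T)\big)=T^{-1/\beta}v_\varkappa(1,x/\sqrt T;\varphi).
\end{equation}
Take $\varphi_n\in C_c^+$ increasing to infinity everywhere in $\Rd$, and let $\overline v=\lim v_\varkappa(\cdot\,;\varphi_n)$. Then
\[
\mathrm P_\mu(X_T=0)=\exp\big(-T^{-1/\beta}\la\mu,\overline v(1,\cdot/\sqrt T)\ra\big).
\]
By (\ref{univ}) and Theorem~\ref{main}, the functions $v_\varkappa(t,\cdot\,;\varphi)$ and $\overline v(t,\cdot)$ are bounded by $Cm$ for $1/2\le t\le1$, with $C$ independent of $\varphi$. They satisfy (\ref{fm}) restarted at time $1/2$. By (\ref{kb}), (\ref{klim}) and dominated convergence, for each of these functions $v$,
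\[
\lim_{x\to0}|x|v(1,x)=\int k(\tfrac12,y)v(\tfrac12,y)\,dy-\eta\int_{1/2}^1\!\int k(1-s,y)v^{1+\beta}(s,y)\,dy\,ds.
\]
Denote these limits by $Q(\varphi)$ and $\overline Q$. The same formula shows that $Q(\varphi_n)\uparrow\overline Q<\infty$. Starting (\ref{fm}) at time zero instead, we find that $Q(\lambda\varphi)=\lambda\int k(1,y)\varphi(y)\,dy+O(\lambda^{1+\beta})$ as $\lambda\downarrow0$. In particular, $\overline Q>0$.

For $T\ge1$ we have $T^{-1/2}v(1,x/\sqrt T)\le Cm(x)$. Thus $T^{-1/2}\la\mu,v(1,\cdot/\sqrt T)\ra$ converges to $\la\mu,|x|^{-1}\ra$ times $Q(\varphi)$ or $\overline Q$, respectively. This proves the first statement. Together with (\ref{scal}), it shows that the conditional Laplace functional converges to $1-Q(\varphi)/\overline Q$. Since $Q(\lambda\varphi)\to0$ as $\lambda\downarrow0$, this is the Laplace functional of a random measure. That measure is non-zero almost surely because $Q(\varphi_n)\to\overline Q$. \qed
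\medskip

In particular, the rescaled measures $T^{-1/2}X_T(\sqrt T\,\cdot)$, whose means converge by \cite{FMV}, are equal to zero with probability tending to one.

Now let $\beta=1$ and $\eta>0$. There is no point source in this case, so we keep the range of the potential fixed. Let $Y$ be the process (\ref{lap}) with $\mathcal V=V+\zeta w$, where $\zeta=\zeta(T)$ is such that
\[
\zeta(T)\sqrt{T/\ln T}\to\varkappa\in\R,\qquad T\to\infty.
\]
For $b>0$, let
\[
\sigma(b)=\frac{\varkappa+\sqrt{\varkappa^2+4\eta b}}{2\eta}
\]
be the positive root of the equation $\eta s^2-\varkappa s=b$.

\begin{theorem}\label{kolm}
For every finite non-zero measure $\mu$ on $\R^3$,
\[
\mathrm P_\mu(Y_T\ne0)\sim\frac{\sigma(1/\eta)\,\la\mu,\psi\ra}{\sqrt{T\ln T}},\qquad T\to\infty.
\]
For every bounded continuous $\varphi\ge0$ that is not identically zero,
\[
\lim_{T\to\infty}\mathrm E_\mu\Big(e^{-T^{-1}\la Y_T,\varphi(\cdot/\sqrt T)\ra}\,\Big|\,Y_T\ne0\Big)=1-\frac{\sigma(U(1,0;\varphi))}{\sigma(1/\eta)}.
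\]
\end{theorem}

We start by rescaling. Put $\eps=T^{-1/2}$, $\Lambda=\ln T$ and $\varkappa_\eps=\zeta\sqrt{T/\Lambda}$. If $u$ solves the log-Laplace equation of $Y$ with the initial function $T^{-1}\varphi(\cdot/\sqrt T)$, then $u_\eps(t,x)=Tu(Tt,\sqrt Tx)$ solves
\begin{equation}\label{resc}
\mathcal Nu_\eps:=\frac{\partial u_\eps}{\partial t}-L_\eps u_\eps+\eta u_\eps^2=0,\qquad u_\eps(0,\cdot)=\varphi,
\end{equation}
where now $\gamma=\varkappa_\eps\sqrt\Lambda$ in (\ref{pot}). Let $\overline u_\eps$ be the increasing limit of these solutions as the constant initial function tends to infinity. For small $\eps$ we have $0\le V_\eps\le2\eps^{-2}V(x/\eps)$. Put
\[
z=\frac{\psi_\eps}{\sqrt\Lambda},\qquad Z=z-\varkappa_\eps\Theta_\eps,\qquad H(x)=\frac{\Phi(x/\eps)}\Lambda.
\]
Locally uniformly in $\Rd$ we have $z\to0$, $Z\to-\varkappa$ and $H\to1$. Also, $0\le H\le2$ in $B_1$ for small $\eps$.

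Let $W=\gamma\eps^{-1}w(x/\eps)$. Lemma~\ref{corr} gives $L_\eps Z=-\varkappa_\eps W\Theta_\eps$ and $L_\eps H=z^2+WH$. In $B_{R\eps}$ we have $z\ge c/(\eps\sqrt\Lambda)$, and so $|W|\le C\Lambda z$. Thus
\begin{equation}\label{LZ}
|L_\eps Z|+|L_\eps H-z^2|\le C\Lambda z\,1_{B_{R\eps}}.
\end{equation}

\begin{lemma}\label{outer}
There is $M_0>0$ such that $Z+M_0H\ge(1+z)/2$ for small $\eps$. Moreover, for each bounded $\varphi\ge0$, each $t_1>0$ and all small $\eps$,
\[
U\le u_\eps\le U+C(\varphi)z,\qquad
\frac1{\eta t}\le\overline u_\eps\le\frac1{\eta(t-t_1)}+C(t_1)z\quad(t>t_1).
\]
\end{lemma}
\proof Let $k_0=\sup_\eps|\varkappa_\eps|\sup|\Theta|$, $M_0=2k_0+1$ and $h=Z+M_0H$. Where $z\ge M_0$, we have $h\ge z-k_0\ge(1+z)/2$. Where $z<M_0$, we have $|x|\ge c\Lambda^{-1/2}$. There $H\ge1/2$ for small $\eps$, and so $h\ge z+1/2$. This proves the first statement.

Since $\Lambda=o(z)$ in $B_{R\eps}$, (\ref{LZ}) gives $L_\eps h\le2M_0z^2\le8M_0h^2$. As $h\ge1/2$, the functions $Mh$ and $M(1+1/t)h$ are supersolutions of (\ref{resc}) when $\eta M\ge8M_0+2$. Therefore $u_\eps\le C(\varphi)h$ for all $t$, and $u_\eps\le C(t_1)h$ for $t\ge t_1$ whatever $\varphi$ is.

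The lower bounds in the lemma follow from $V_\eps\ge0$. Next, $h\le Cz$ in $B_{R\eps}$, and hence
\[
\Big(\frac\partial{\partial t}-\frac12\Delta\Big)(u_\eps-U)\le V_\eps u_\eps\le C\eps^{-2}V(x/\eps)z=-\frac C2\Delta z.
\]
By the maximum principle, $u_\eps-U\le Cz$. The same argument started at time $t_1$ gives
\[
u_\eps(t)\le U(t-t_1;u_\eps(t_1))+C(t_1)z\le\frac1{\eta(t-t_1)}+C(t_1)z
\]
uniformly in $\varphi$. This bound passes to $\overline u_\eps$. \qed
\medskip

\noindent{\it Proof of Theorem~\ref{kolm}.} Let $\widetilde u$ stand for either $u_\eps$ or $\overline u_\eps$. Let $b=U(1,0;\varphi)>0$ in the first case and $b=1/\eta$ in the second. In both cases $\widetilde u$ solves $\mathcal N\widetilde u=0$ for $t>0$. We claim that for each $y\in\R^3$
\begin{equation}\label{match}
\lim_{\eps\downarrow0}\eps\sqrt\Lambda\,\widetilde u(1,\eps y)=\sigma(b)\psi(y).
\end{equation}
The left-hand side is bounded uniformly in $y$ by Lemma~\ref{outer}. Since $\eps\sqrt\Lambda\,u_\eps(1,\eps y)=\sqrt{T\ln T}\,u(T,y)$, both statements of the theorem follow from (\ref{match}), (\ref{lap}) and dominated convergence.

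To prove (\ref{match}), fix $0<s_-<\sigma(b)<s_+$. Choose $0<A_+<\eta<A_-$ and $\delta\in(0,b/2)$ such that
\[
A_+s_+^2-\varkappa s_+>b+2\delta,\qquad A_-s_-^2-\varkappa s_-<b-2\delta.
\]
By convexity, the first inequality persists when $s_+$ is replaced by any $s\ge s_+$, and the second when $s_-$ is replaced by any $s\in[0,s_-]$. By Lemma~\ref{outer}, there are $\tau,\rho_0\in(0,1)$ and $C_1$ such that for small $\eps$
\begin{equation}\label{sand}
b-\delta\le\widetilde u\le b+\delta+C_1z\qquad\text{in }[1-\tau,1]\times\overline B_{\rho_0}.
\end{equation}
Let $\omega(x)=(\eps^2+|x|^2)^{1/2}$, and consider the functions
\[
F_\pm(t,x)=s(t)Z(x)+A_\pm s^2(t)H(x)\mp\omega(x).
\]
Here $s(t)$ is linear on $[1-\tau,1]$ with $s(1)=s_\pm$. For $F_-$ we take $s(1-\tau)=0$. For $F_+$ we take $s(1-\tau)=S>s_+$, where $S$ is so large that $A_+S\ge M_0$ and $S/2\ge\max(C_1,b+\delta+2)$. By Lemma~\ref{outer}, $F_+(1-\tau)\ge S(1+z)/2-2\ge b+\delta+C_1z$ in $B_1$.

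In $B_1$ we have $F_\pm=sz+O(1)$ and $\partial F_\pm/\partial t=O(1+z)$. Also, $L_\eps\omega\ge\Delta\omega/2\ge1/\omega$. Together with (\ref{LZ}), this gives
\[
\pm\mathcal NF_\pm\ge|\eta-A_\pm|s^2z^2+\frac1\omega-C_2(1+z)-C_2\Lambda sz\,1_{B_{R\eps}}.
\]
The last term is at most $|\eta-A_\pm|s^2z^2+C_3\Lambda^21_{B_{R\eps}}$ in absolute value, and $C_3\Lambda^2\le1/(2\omega)$ in $B_{R\eps}$ for small $\eps$. Since $z\le C/(\sqrt\Lambda\,\omega)$, we can fix $\rho<\min(\rho_0,\delta/2)$ so that $C_2(1+z)\le1/(2\omega)$ in $B_\rho$ for small $\eps$. Then $F_+$ is a supersolution and $F_-$ is a subsolution in $[1-\tau,1]\times B_\rho$.

Let us compare them with $\widetilde u$ on the parabolic boundary. At $t=1-\tau$ we have $F_-=\omega\le2\rho<b-\delta$, and $F_+$ was treated above. On $|x|=\rho$ we have $z\to0$ and $F_\pm\to A_\pm s^2-\varkappa s\mp\rho$, uniformly in $t$. By (\ref{sand}), $F_-\le\widetilde u\le F_+$ on the parabolic boundary for small $\eps$, and hence in the whole cylinder. Finally, $\eps\sqrt\Lambda\,F_\pm(1,\eps y)\to s_\pm\psi(y)$. Letting $s_\pm\to\sigma(b)$, we obtain (\ref{match}). \qed
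\medskip

\noindent{\bf Remark.} At the critical point $\zeta=0$ the theorem reads
\[
\mathrm P_\mu(Y_T\ne0)\sim\frac{\la\mu,\psi\ra}{\eta\sqrt{T\ln T}},
\]
and the limiting Laplace functional is $1-\sqrt{\eta U(1,0;\varphi)}$. Note that $1-\eta U(1,0;\varphi)$ is the Laplace functional of a cluster of ordinary super-Brownian motion, started at the origin and conditioned to be alive at time one. The limit is thus the sum of a random number of independent clusters, and this number has the generating function $1-\sqrt{1-s}$. In particular, the total mass has the Laplace transform $1-\sqrt{\eta\lambda/(1+\eta\lambda)}$ and infinite mean, in contrast with the exponential law found without a source. For $\varkappa>0$ the limit law is defective, with the defect $\sigma(0+)/\sigma(1/\eta)$.

\section{Proof of Theorem~\ref{main}. Convergence of the Energy Functionals}\label{proofs}

In this section $\gamma$ is fixed, $\ell=\ln(1/\eps)$, $p=2+\beta$, and $\|\cdot\|$ is the norm in the real space $L^2(\R^3)$. For $u\in H^1(\R^3)$, write $u=\psi_\eps f$ and put
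\[
d_\eps(u)=\int\psi_\eps^2|\nabla f|^2dx,\qquad q_\eps(u)=\frac1{|B_{R\eps}|}\int_{B_{R\eps}}f\,dx.
\]
Integrating by parts and using the equation for $\psi$, we see that the quadratic form of $-L_\eps$ is
\begin{equation}\label{form}
\mathcal Q_\eps(u)=\frac12d_\eps(u)-\gamma\int f^2\,d\nu_\eps,\qquad d\nu_\eps=\eps^{-3}(w\psi^2)(x/\eps)\,dx.
\end{equation}
The signed measure $\nu_\eps$ is supported in $B_{R\eps}$ and has total mass $2\pi$.

For $\eps=0$ we put $\psi_0=1/|x|$. Let $D$ be the Hilbert space of those $u\in L^2$ for which $f=|x|u\in H^1_{loc}(\R^3)$ and $d_0(u)<\infty$, with the norm $(d_0(u)+\|u\|^2)^{1/2}$. Let $q_*(u)$ be the limit of the averages of $f$ over $B_r$ as $r\downarrow0$. It exists by the proof of the next lemma. We put
\[
\mathcal Q_0(u)=\frac12d_0(u)-2\pi\gamma q_*^2(u).
\]

\begin{lemma}\label{trace}
Let $\eps\ge0$ be small and $R\eps\le r\le1$, $r>0$. Let $d=d_\eps(u)$, and let $q=q_\eps(u)$ if $\eps>0$ and $q=q_*(u)$ if $\eps=0$. Then
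\begin{equation}\label{camp}
\Big(\frac1{|B_r|}\int_{B_r}|f-q|^6dx\Big)^{1/6}\le C\Big(r\int_{B_r}\psi_\eps^2|\nabla f|^2dx\Big)^{1/2},
\end{equation}
\begin{equation}\label{coer}
q^2\le C(rd+r^{-1}\|u\|^2),\qquad\mathcal Q_\eps(u)\ge\frac14d-C\|u\|^2,
\end{equation}
\begin{equation}\label{lp}
\|u-q\psi_\eps\|_{L^p(B_1)}\le C\sqrt d.
\end{equation}
For $\eps>0$ we also have
\begin{equation}\label{nu}
\Big|\int f^2d\nu_\eps-2\pi q^2\Big|\le C\big(\eps d+|q|\sqrt{\eps d}\big).
\end{equation}
\end{lemma}
\proof In $B_r$ we have $\psi_\eps\ge c/r$. The Sobolev--Poincar\'e inequality in $B_r$ therefore gives (\ref{camp}) with $q$ replaced by the average of $f$ over $B_r$. Consequently, the averages over $B_r$ and $B_{r'}$, where $\max(r/2,R\eps)\le r'\le r$, differ by at most a constant times the right-hand side of (\ref{camp}). Summing over dyadic radii, we obtain (\ref{camp}), and for $\eps=0$ also the existence of $q_*$.

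The first inequality in (\ref{coer}) follows from (\ref{camp}), since $|f|\le Cr|u|$ in $B_r$. Estimate (\ref{nu}) follows from (\ref{camp}) with $r=R\eps$. These two estimates, with $r$ small and fixed, give the second inequality in (\ref{coer}).

Finally, split $B_1$ into dyadic annuli of radii $r_j$ and, if $\eps>0$, an inner ball of radius comparable to $\eps$. On each piece $\psi_\eps\le C/r_j$. By (\ref{camp}), the integral of $\psi_\eps^p|f-q|^p$ over this piece is at most $Cr_j^{3-p/2}d^{p/2}$. Summation gives (\ref{lp}). \qed

\begin{lemma}\label{dom}
The functions $f/|x|$, with $f\in C_0^\infty(\R^3)$ constant near the origin, are dense in $D$. The subspace $\{q_*=0\}$ coincides with $H^1(\R^3)$, and on it $d_0(u)=\|\nabla u\|^2$. The form $\mathcal Q_0$ on $D$ is the quadratic form of $-\mathcal L_\gamma$. If $\beta<1$, then $D$ is continuously embedded in $L^p$.
\end{lemma}
\proof Let $\chi\in C_0^\infty(B_1)$ be equal to one in $B_{1/2}$. Replace $f$ by $f-\chi(x/r)(f-q_*)$. By (\ref{camp}), the correction contributes at most $C\int_{B_r}|x|^{-2}|\nabla f|^2dx$ to $d_0$. Hence it tends to zero in $D$ as $r\downarrow0$. Cutting off at infinity and mollifying, we get the first statement, with approximations that have the same value of $q_*$. On $C_0^\infty(\Rd)$ we have $d_0(u)=\|\nabla u\|^2$, since $1/|x|$ is harmonic. This space is dense in $H^1(\R^3)$, and the second statement follows.

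Let $a=\sqrt{2\lambda}>|\gamma|$. Each $u\in D$ can now be written as $u=u_0+qe^{-a|x|}/|x|$ with $u_0\in H^1$ and $q=q_*(u)$. Integration by parts, first for $u_0\in C_0^\infty(\Rd)$, gives
\[
\mathcal Q_0(u)+\lambda\|u\|^2=\frac12\|\nabla u_0\|^2+\lambda\|u_0\|^2+2\pi(a-\gamma)q^2
\]
(compare \cite{T}). The form is closed by (\ref{coer}). Minimizing this expression minus $2\la\varphi,u\ra$ over $u_0$ and $q$, we recover the resolvent (\ref{res}). The embedding follows from the same decomposition, because $H^1\subset L^p$ and $e^{-a|x|}/|x|\in L^p$ for $2\le p<3$. \qed
\medskip

By (\ref{coer}), we can fix $\lambda_0$ so that $\mathcal Q_\eps(u)+\lambda_0\|u\|^2\ge d_\eps(u)/4$ for all small $\eps\ge0$. Consider the following convex lower semicontinuous functionals on $L^2$:
\[
\mathcal E_\eps(u)=\frac12\mathcal Q_\eps(u)+\frac{\lambda_0}2\|u\|^2+\frac{\eta_\eps}p\int|u|^pdx,\qquad
\mathcal E(u)=\frac12\mathcal Q_0(u)+\frac{\lambda_0}2\|u\|^2+N(u).
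\]
They are set equal to $+\infty$ outside $H^1$ and $D$, respectively. In the three cases of Theorem~\ref{main}, the term $N$ is defined as follows:

(i) $N(u)=\frac\eta p\int|u|^pdx$;

(ii) $N(u)=\frac{4\pi\theta}3|q_*(u)|^3$;

(iii) $N(u)=\frac\eta3\int|u|^3dx$ if $q_*(u)=0$, and $N(u)=+\infty$ otherwise.

\begin{lemma}\label{mosco}
The functionals $\mathcal E_\eps$ converge to $\mathcal E$ in the sense of Mosco. That is, $\liminf\mathcal E_\eps(u^\eps)\ge\mathcal E(u)$ whenever $u^\eps\to u$ weakly in $L^2$, and for each $u$ there are $u^\eps\to u$ strongly in $L^2$ with $\limsup\mathcal E_\eps(u^\eps)\le\mathcal E(u)$.
\end{lemma}
\proof Let $u^\eps\to u$ weakly. We may assume that $\mathcal E_\eps(u^\eps)$ is bounded, and then so is $d_\eps(u^\eps)$. Since $1/\psi_\eps\to|x|$ locally uniformly in $\R^3$, the functions $f^\eps=u^\eps/\psi_\eps$ converge to $f=|x|u$ weakly in $H^1_{loc}$. Since $\psi_\eps\to1/|x|$ locally uniformly in $\Rd$, we get $u\in D$ and $d_0(u)\le\liminf d_\eps(u^\eps)$. The averages of $f^\eps$ over $B_r$ converge to that of $f$ for each $r$. By (\ref{camp}), it follows that $q_\eps(u^\eps)\to q_*(u)$. By (\ref{nu}), the last term in (\ref{form}) converges to the last term of $\mathcal Q_0(u)$.

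It remains to treat the nonlinear term. In case (i) we use the lower semicontinuity of the norm in $L^p$. If $\beta=1$, then $\int_{B_1}\psi_\eps^3dx=4\pi\ell+O(1)$, and (\ref{lp}) gives
\[
\eta_\eps^{1/3}\|u^\eps\|_{L^3}\ge|q_\eps(u^\eps)|\big(\eta_\eps(4\pi\ell+O(1))\big)^{1/3}-C\eta_\eps^{1/3}.
\]
In case (ii) the right-hand side converges to $(4\pi\theta)^{1/3}|q_*(u)|$, as required. In case (iii) the left-hand side is bounded, which forces $q_*(u)=0$. We then use the lower semicontinuity of the norm in $L^3$.

To prove the second property, first take $u=f/|x|$ with $f\in C_0^\infty(\R^3)$ constant near the origin. In case (iii) we assume that $f(0)=0$. Put $u^\eps=\psi_\eps f$. Since $\psi_\eps\le C/|x|$, we have $u^\eps\to u$ in $L^2$ and $\mathcal Q_\eps(u^\eps)\to\mathcal Q_0(u)$. The nonlinear term converges to $N(u)$. This follows from dominated convergence in cases (i) and (iii), and from $\int|u^\eps|^3dx=4\pi\ell|f(0)|^3+O(1)$ in case (ii). By Lemma~\ref{dom}, such $u$ are dense in the domain of $\mathcal E$, and $\mathcal E$ is continuous on its domain in the norm of $D$. A diagonal argument completes the proof. \qed
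\medskip

We use the following results on gradient flows in a Hilbert space; see \cite[Theorem 3.66]{At} and \cite[Theorems 3.6 and 3.16]{B}. Let $\mathcal E_\eps$ and $\mathcal E$ be convex lower semicontinuous functionals with dense domains, and let $g$ be a continuous function of time with values in the Hilbert space. The problem $v'+\partial\mathcal E(v)\ni g$ has a unique solution for each initial value. This solution is continuous for $t\ge0$, is locally absolutely continuous for $t>0$, and satisfies the equation for almost all $t$. Two solutions obey
\begin{equation}\label{contr}
\|v_1(t)-v_2(t)\|\le\|v_1(0)-v_2(0)\|+\int_0^t\|g_1-g_2\|\,ds.
\end{equation}
If $\mathcal E_\eps\to\mathcal E$ in the sense of Mosco and the initial values converge, then the solutions with the same $g$ converge uniformly on bounded time intervals.
\medskip

\noindent{\it Proof of Theorem~\ref{main}.} Let $\mathcal K$ be the set of continuous functions $\varphi$ on $\Rd$ such that $\varphi\in L^2$ and $0\le\varphi\le Mm$ for some $M$. For $\varphi\in\mathcal K$, let $v(t;\varphi)$ be the solution of
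\begin{equation}\label{flow}
v'+\partial\mathcal E(v)\ni\lambda_0v,\qquad v(0)=\varphi.
\end{equation}
By (\ref{contr}) and the contraction principle, it exists, is unique, depends continuously on $\varphi$ in $L^2$, and has the semigroup property.

Suppose that $0\le\varphi_\eps\le M'h_\eps$ and $\varphi_\eps\to\varphi$ in $L^2$. For example, we can take $\varphi_\eps=\min(\varphi,M'h_\eps)$ with $M'=CM$. The function $u_\eps(t;\varphi_\eps)$ solves (\ref{flow}) with $\mathcal E_\eps$ and $\varphi_\eps$ in place of $\mathcal E$ and $\varphi$. Let $\widetilde u_\eps$ solve the same problem with the right-hand side $\lambda_0v$. By Lemma~\ref{mosco}, $\widetilde u_\eps\to v$. By (\ref{contr}),
\[
\|u_\eps(t)-\widetilde u_\eps(t)\|\le\lambda_0\int_0^t\|u_\eps-v\|\,ds.
\]
The Gronwall inequality now gives
\begin{equation}\label{conv}
u_\eps(t;\varphi_\eps)\to v(t;\varphi)\quad\text{in }L^2,\text{ uniformly on bounded time intervals.}
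\end{equation}

By Lemma~\ref{hlem}, $u_\eps\le M'e^{Ct}h_\eps\le CM'e^{Ct}m$. Outside $B_{R\eps}$ the function $u_\eps$ solves the heat equation with the locally bounded right-hand side $-\eta_\eps u_\eps^{1+\beta}$. Interior parabolic estimates show that these functions are equicontinuous on compact subsets of $(0,\infty)\times\Rd$. Thus the convergence in (\ref{conv}) is locally uniform there, and $v(t;\varphi)\in\mathcal K$. The same estimates show that $v(t,x;\varphi_n)\to v(t,x;\varphi)$ for $t>0$ and $x\ne0$ if $\varphi_n\uparrow\varphi$ in $\mathcal K$.

Let us identify $v$ for $\varphi\in C_c^+$. In case (iii), Lemma~\ref{dom} shows that (\ref{flow}) is equation (\ref{pde}) with $\mathcal V=0$, and so $v=U$. In cases (i) and (ii), the functional $\mathcal E$ is differentiable on $D$. Hence, for almost all $s$ and all $g\in D$,
\[
\la v'(s),g\ra+\mathcal Q_0(v(s),g)=-N'(v(s))g.
\]
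Here $N'(v)g$ equals $\eta\int v^{1+\beta}g\,dx$ in case (i) and $4\pi\theta q_*^2(v)q_*(g)$ in case (ii). Take $g=S_{t-s}\chi$ with $\chi\in C_0^\infty(\Rd)$. By Lemma~\ref{dom},
\[
\frac d{ds}\la v(s),S_{t-s}\chi\ra=-N'(v(s))S_{t-s}\chi.
\]
The right-hand side is integrable over $(0,t)$ by (\ref{kb}) and the bound $0\le v\le Cm$. By (\ref{klim}), $q_*(S_{t-s}\chi)=\int k(t-s,y)\chi(y)\,dy$. Integrating in $s$, we obtain (\ref{fm}) in case (i), and (\ref{cat}) with $q(s)=q_*(v(s))$ in case (ii). These equations hold for every $x\ne0$, since both sides are continuous. In case (ii) we have $0\le q\le C$. By (\ref{cat}), the limit of $|x|v(t,x)$ as $x\to0$ exists for every $t>0$, and it coincides with $q_*(v(t))$ for almost all $t$. We take this limit as the value of $q(t)$.

Finally, we pass to the processes. For $0<t_1<\dots<t_n$ and $\varphi_1,\dots,\varphi_n\in C_c^+$, the Markov property gives
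\[
-\ln\mathrm E_\mu e^{-\sum_j\la X^\eps_{t_j},\varphi_j\ra}=\big\la\mu,u_\eps\big(t_1;\varphi_1+u_\eps(t_2-t_1;\varphi_2+\cdots)\big)\big\ra.
\]
We apply (\ref{conv}) successively, starting from the innermost function. At each step the initial functions converge in $L^2$ and are bounded by a multiple of $h_\eps$. At the last step we use the pointwise convergence and the bound by $Cm$. It follows that the right-hand side converges to the same expression with $v$ in place of $u_\eps$.

By the first moment bound of Lemma~\ref{hlem}, the random measures $X^\eps_{t_j}$ are tight in the vague topology. Hence they converge jointly in law. By the same bound and the Fatou lemma, the limits lie in $\mathcal M$ almost surely. Let $\Pi_t(\mu,\cdot)$ be the limit law of $X_t^\eps$. Its Laplace functional is $\exp(-\la\mu,v(t;\varphi)\ra)$ for $\varphi\in C_c^+$, and by monotone approximation for all $\varphi\in\mathcal K$. Since $v(t;\cdot)$ is a semigroup on $\mathcal K$, the kernels $\Pi_t$ satisfy the Chapman--Kolmogorov equation. The limits found above are the finite-dimensional distributions of the Markov process with these transition kernels. \qed

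\begin{thebibliography}{99}

\bibitem{ABCT} R. Adami, F. Boni, R. Carlone, L. Tentarelli. {\em Existence, structure, and robustness of ground states of a NLSE in 3D with a point defect}, J. Math. Phys., 63, 2022, 071501.

\bibitem{ADFT} R. Adami, G. Dell'Antonio, R. Figari, A. Teta. {\em The Cauchy problem for the Schr\"odinger equation in dimension three with concentrated nonlinearity}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 20, 2003, 477--500.

\bibitem{ABD} S. Albeverio, Z. Brze\'zniak, L. Dabrowski. {\em Fundamental solution of the heat and Schr\"odinger equations with point interaction}, J. Funct. Anal., 130, 1995, 220--254.

\bibitem{A} S. Albeverio, F. Gesztesy, R. H{\o}egh-Krohn, H. Holden. {\em Solvable models in quantum mechanics}, AMS Chelsea Publishing, Providence, RI, 2005.

\bibitem{AHS} S. Albeverio, R. H{\o}egh-Krohn, L. Streit. {\em Energy forms, Hamiltonians, and distorted Brownian paths}, J. Math. Phys., 18, 1977, 907--917.

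\bibitem{At} H. Attouch. {\em Variational convergence for functions and operators}, Pitman, Boston, 1984.

\bibitem{B} H. Brezis. {\em Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, Amsterdam, 1973.

\bibitem{CFNT} C. Cacciapuoti, D. Finco, D. Noja, A. Teta. {\em The point-like limit for a NLS equation with concentrated nonlinearity in dimension three}, J. Funct. Anal., 273, 2017, 1762--1809.

\bibitem{CKMV} M. Cranston, L. Koralov, S. Molchanov, B. Vainberg. {\em A solvable model for homopolymers and the critical phenomena}, arXiv preprint, 2009.

\bibitem{DF} D. Dawson, K. Fleischmann. {\em A super-Brownian motion with a single point catalyst}, Stochastic Process. Appl., 49, 1994, 3--40.

\bibitem{EF} J. Engl\"ander, K. Fleischmann. {\em Extinction properties of super-Brownian motions with additional spatially dependent mass production}, Stochastic Process. Appl., 88, 2000, 37--58.

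\bibitem{FM} K. Fleischmann, C. Mueller. {\em Super-Brownian motion with extra birth at one point}, SIAM J. Math. Anal., 36, 2004, 740--772.

\bibitem{FMV} K. Fleischmann, C. Mueller, P. Vogt. {\em The large scale behavior of super-Brownian motion in three dimensions with a single point source}, Commun. Stoch. Anal., 1, 2007, no. 1, Article 3.

\bibitem{GK} R. Grummt, M. Kolb. {\em Law of large numbers for super-Brownian motions with a single point source}, Stochastic Process. Appl., 123, 2013, 1183--1212.

\bibitem{H} H. J. Herrenbr\"uck. {\em Approximation of a super-Brownian motion with point source}, Dissertation, Universit\"at Paderborn, 2022.

\bibitem{Li} Z. Li. {\em Measure-valued branching Markov processes}, Springer, Heidelberg, 2011.

\bibitem{N} M. Nakashima. {\em Feynman--Kac formula for the heat equation with a one-center point interaction in $d=3$}, arXiv:2606.11677.

\bibitem{T} A. Teta. {\em Quadratic forms for singular perturbations of the Laplacian}, Publ. Res. Inst. Math. Sci., 26, 1990, 803--817.

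\bibitem{TV} V. Topchii, V. Vatutin. {\em Catalytic branching random walks in $\mathbb Z^d$ with branching at the origin}, Siberian Adv. Math., 23, 2013.

\end{thebibliography}
\end{document}
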